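\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\aid}{{\scriptscriptstyle\blacksquare}}
\newcommand{\bgeq}{\mathrel{\underline{\blacktriangleright}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title[Sharp separations for degenerations of tensors]{Sharp separations between restriction, partial degeneration and degeneration of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Restriction, Degeneration, Partial degeneration, Aiding matrix}
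\subjclass[2020]{(primary) 15A69; (secondary) 14N07, 81P45}

\begin{document}
\begin{abstract}
Christandl, Gesmundo, Lysikov and Steffan proved that restriction, partial degeneration and degeneration of tensors are three different preorders, and compared them through the rank of an \emph{aiding matrix} shared by two of the factors. We determine how far apart the three preorders are. Let $m$ be the dimension of the remaining factor. We show that an aiding matrix of rank $\min\{2m,\,m+O(m^{3/4})\}$ turns every degeneration into a restriction, regardless of the other dimensions and of the approximation degree. For $m\times m\times m$ tensors the previous bound was $m^2$. Rank $m$ can be necessary to turn a degeneration into a partial degeneration, and also to turn a partial degeneration into a restriction. If an identity matrix may be used as a catalyst, the optimal rank is exactly $m$. We also find the optimal order of magnitude for degenerations in every format, and we prove a conjecture of the same authors on the $2\times2$ matrix multiplication tensor.
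\end{abstract}
\maketitle

\section{Introduction}

A partial degeneration is a degeneration of tensors in which the linear map on the first factor does not move. The notion is due to Christandl, Gesmundo, Lysikov and Steffan~\cite{CGLS}, whose central result is that it lies strictly between restriction and degeneration. They also asked how large an auxiliary matrix is needed to replace a degeneration by a restriction. In entanglement theory, this is the number of levels of an EPR pair that makes an approximate conversion of three-party states exact.

In this work we answer this question up to a lower order term, and exactly if a catalyst is allowed. We show that each of the two separations of~\cite{CGLS} is asymptotically as wide as the whole gap between restriction and degeneration.

\subsection{Background}

Let $T\in U_1\otimes U_2\otimes U_3$ and $S\in V_1\otimes V_2\otimes V_3$ be complex tensors, and put $u_i=\dim U_i$, $v_i=\dim V_i$. A \emph{restriction} $T\geq S$ is an identity $S=(A_1\otimes A_2\otimes A_3)T$ with $A_i$ linear. A \emph{degeneration} $T\trianglerighteq S$ is an identity
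\[
(A_1(\eps)\otimes A_2(\eps)\otimes A_3(\eps))T=\eps^dS+\eps^{d+1}S_1+\dots+\eps^{d+e}S_e
\]
with $A_i(\eps)$ polynomial in $\eps$. It exists if and only if $S$ is a limit of restrictions of $T$. If $A_1$ is constant, it is a \emph{partial degeneration}, written $T\bgeq S$.

Let $\langle r\rangle=\sum_{i=1}^r e_i\otimes e_i\otimes e_i$ be the unit tensor and let $\boxtimes$ be the Kronecker product. Following~\cite{CGLS}, we call $\langle1,1,p\rangle=e_1\otimes\sum_{i=1}^pe_i\otimes e_i$ the \emph{aiding matrix} of rank $p$, and we write
\[
T^{\aid p}=T\boxtimes\langle1,1,p\rangle .
\]

Two kinds of upper bounds were known for arbitrary $T$. The first comes from teleportation: $T\trianglerighteq S$ implies $T^{\aid u_3v_3}\geq S$ \cite[Lemma 4.2]{CGLS}. The second comes from Bini's interpolation~\cite{Bini}. It gives $T\boxtimes\langle e+1\rangle\geq S$ for degenerations, and $T^{\aid p}\geq S$ with $p=\min\{d,e\}+1$ for partial degenerations \cite[Proposition 4.5]{CGLS}. The general bounds on $d$ and $e$ are exponential~\cite{LL}, although Ganesh, Koiran and Oliveira~\cite{GKO} recently obtained polynomial bounds for certain degenerations of unit tensors. In the other direction, Kronecker powers of the $W$-tensor give degenerations in format $m\times m\times m$, for $m$ a power of two, which require $p=m$ \cite[Section 4.3]{CGLS}. In this format, the answer was thus known to lie between $m$ and $m^2$.

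\subsection{Turning degenerations into restrictions}

Our main result, proved in Section~\ref{sec:upper}, is a bound that depends on $v_1$ alone.

\begin{theorem}\label{thm:upper}
Let $T\trianglerighteq S$ and let $m=v_1$. Then:
\begin{enumerate}[(i)]
\item $T^{\aid 2m}\geq S$;
\item $T^{\aid p}\geq S$ for some $p\leq m+O(m^{3/4})$, with an absolute implied constant;
\item $T^{\aid mN}\geq S^{\aid N}$ for some $N\geq1$.
\end{enumerate}
\end{theorem}

Part (iii) says that rank $m$ suffices if one may borrow a \emph{catalyst} $\langle1,1,N\rangle$, which is returned intact. Since $\langle p\rangle\geq\langle1,1,p\rangle$, parts (i) and (ii) also give a form of Bini's theorem that does not involve $d$ or $e$. Namely, every degeneration yields $T\boxtimes\langle p\rangle\geq S$ with $p$ as above and $m=\min\{v_1,v_2,v_3\}$.

The proof does not use interpolation. We view a tensor as a space of matrices and cover it greedily by rows and columns, always choosing those that absorb the most dimensions per line. By compactness, $S$ inherits a cover with the same numerical data. We then produce each group of lines of $S$ at a cost close to the number of dimensions it absorbs. These numbers add up to at most $m$.

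\subsection{Separations}

In Section~\ref{sec:lower} we show that each of the two gaps can have the full width $m$.

\begin{theorem}\label{thm:lower}
For every $m\geq1$ there are tensors $T,S,T',S'$ with first factor $\bbC^m$ such that the following holds for all $p<m$ and all $N\geq 1$:
\begin{enumerate}[(i)]
\item $T\bgeq S$, but $T^{\aid pN}$ does not restrict to $S^{\aid N}$;
\item $T'\trianglerighteq S'$, but $(T')^{\aid pN}$ does not partially degenerate to $(S')^{\aid N}$.
\end{enumerate}
The tensors in \emph{(ii)} have format $m\times m\times m$.
\end{theorem}

Consider the three conversions: degeneration to partial degeneration, partial degeneration to restriction, and degeneration to restriction. For each of them, the worst-case rank of the aiding matrix is therefore $m+O(m^{3/4})$, and it is exactly $m$ with a catalyst. Part (ii) is a variation on the example of~\cite{CGLS} mentioned above. Part (i) shows that the low cost of the partial degenerations studied in~\cite{CGLS} does not persist in the worst case.

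For degenerations we also determine the order of magnitude in every format. In particular, the teleportation bound has the right order when the first factor is large.

\begin{theorem}\label{thm:format}
Let $\mu=\min\{u_1,u_2^2,u_3^2\}$. Every degeneration $T\trianglerighteq S$ of tensors in $U_1\otimes U_2\otimes U_3$ satisfies $T^{\aid 2\mu}\geq S$. There is such a degeneration for which $T^{\aid p}\bgeq S$ requires $p\geq\frac18\lfloor\mu/12\rfloor$.
\end{theorem}

Finally, the matrix multiplication tensor $\langle2,2,2\rangle$ degenerates to the tensor
\[
\lambda=e_1\wedge e_2\wedge e_3+e_3\otimes e_3\otimes e_3
\]
of the resonating valence bond state~\cite{CLVW}. It is conjectured in \cite[Section 1.4]{CGLS} that there is no partial degeneration. We confirm this in Proposition~\ref{prop:lambda}.

\subsection{Conclusion and outlook}

Up to lower order terms, the worst-case cost of making a degeneration exact is the dimension of the unaided factor. Two questions are not settled here.
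\begin{enumerate}
\item Does $T\trianglerighteq S$ imply $T^{\aid v_1}\geq S$, with neither a catalyst nor an error term? Remark~\ref{rem:skew} shows where our argument loses.
\item Does the lower bound of order $\mu$ in Theorem~\ref{thm:format} also hold for turning partial degenerations into restrictions? Proposition~\ref{prop:partial} gives this when $u_1\leq\min\{u_2,u_3\}$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

In this section we restate aided restriction in terms of spaces of matrices. We identify a tensor $T$ with its flattening $T\colon U_1^*\to U_2\otimes U_3$. Then $T^{\aid p}(x)$ is the block diagonal matrix with $p$ copies of $T(x)$.

Let $T\colon E\to U_2\otimes U_3$ and $H\colon E\to V_2\otimes V_3$ be linear maps with the same source. We write $T\geq_pH$ if
\[
H=\sum_{t=1}^p(A_t\otimes B_t)\circ T
\]
for some linear maps $A_t\colon U_2\to V_2$ and $B_t\colon U_3\to V_3$. If $T\geq_pH$ and $T\geq_{p'}H'$, then $T\geq_{p+p'}H+H'$.

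A linear map on $U_i\otimes\bbC^p$ is a $p$-tuple of linear maps on $U_i$. Hence $T^{\aid p}\geq S$ if and only if $T\varphi\geq_pS$ for some linear map $\varphi\colon V_1^*\to U_1^*$. Similarly, if $T^{\aid p}\bgeq S$, then there is a fixed $\varphi$ such that $S$ is a limit of maps $H$ with $T\varphi\geq_pH$. In both cases
\begin{equation}\label{eq:rank}
\rk S(x)\leq p\cdot\rk T(\varphi x)\qquad\text{for all }x\in V_1^*.
\end{equation}
In particular, $\varphi$ is injective whenever $S$ is.

A \emph{pair} $P=(R,C)$ consists of subspaces $R\subseteq U_2$ and $C\subseteq U_3$. Its size is $|P|=\dim R+\dim C$. Sums, inclusions and quotients of pairs are taken componentwise. We write
\[
T/P\colon E\to(U_2/R)\otimes(U_3/C)
\]
for the induced map, so that $\ker(T/P)=T^{-1}(R\otimes U_3+U_2\otimes C)$. Note that $T/P\geq_pH$ implies $T\geq_pH$.

We say that $H$ \emph{has $k$ rows} if its image lies in $R'\otimes V_3$ for a subspace $R'\subseteq V_2$ of dimension $k$. Columns are defined in the same way on the last factor.

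\section{Turning degenerations into restrictions}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Section~\ref{subsec:density} introduces the density of a tensor, and Section~\ref{subsec:rows} shows that it bounds the cost of one row or column. In Section~\ref{subsec:chain} we decompose a degeneration into rows and columns and obtain parts (i) and (iii). Part (ii) is proved in Section~\ref{subsec:reuse}. Throughout, $E$ is a vector space of dimension $m$.

\subsection{Density}\label{subsec:density}

\begin{definition}
The \emph{density} of a nonzero linear map $T\colon E\to U_2\otimes U_3$ is
\[
\delta(T)=\max_{|P|>0}\frac{\dim\ker(T/P)-\dim\ker T}{|P|}.
\]
We put $\delta(0)=0$.
\end{definition}

For $T\neq0$ we have $1/u_2\leq\delta(T)\leq m$, where the lower bound comes from $P=(U_2,0)$.

\begin{lemma}\label{lem:density}
Let $T\colon E\to U_2\otimes U_3$ be linear.
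\begin{enumerate}[(i)]
\item For every $\theta>0$ there is a pair $P$ with $\delta(T/P)\leq\theta$ and $\theta|P|\leq\dim\ker(T/P)-\dim\ker T$.
\item If $\delta(T)\leq\delta$ and $\delta|P|<1$, then $\ker(T/P)=\ker T$ and $\delta(T/P)\leq\delta/(1-\delta|P|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $P$ maximizing $\dim\ker(T/P)-\theta|P|$. Comparison with the pairs containing $P$ gives the first inequality. Comparison with the zero pair gives the second.

(ii) The kernel grows in dimension by at most $\delta|P|<1$, so it does not change. Suppose that a further quotient by a pair $Q$ increases its dimension by $f\geq1$. Then $f\leq\delta(|P|+|Q|)\leq\delta|P|f+\delta|Q|$, which gives the bound on $f/|Q|$.
\end{proof}

\subsection{Tensors with few rows}\label{subsec:rows}

The next proposition is the main step. Its first part bounds rank loci by their tangent spaces, as in the comparison of geometric rank~\cite{KMZ} with slice rank in~\cite{CM}. The count over a Grassmannian in the other two parts is standard for quiver representations, see~\cite{CB,BDF}. Part (iii) is essentially the known existence of nonvanishing determinantal semi-invariants for semistable representations~\cite{King,DW}, and we include its short proof.

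\begin{proposition}\label{prop:rows}
Let $T\colon E\to U_2\otimes U_3$ satisfy $\delta(T)\leq\delta$, where $\delta>0$. Let $H\colon E\to V_2\otimes V_3$ vanish on $\ker T$ and have $k\geq1$ rows. Then $T\geq_pH$ for every integer $p$ satisfying one of the following conditions:
\begin{enumerate}[(i)]
\item $p\geq\delta(k+1)$;
\item $p\geq\delta k+3m/\delta$, provided that $\delta\geq3\sqrt m$;
\item $p\geq\delta k$, provided that $k$ is large enough in terms of $T$ and $\delta$.
\end{enumerate}
The same holds for columns.
\end{proposition}
\begin{proof}
Density is symmetric in the last two factors, so it suffices to treat rows. For a subspace $X\subseteq U_2\otimes U_3$, regard $X^k$ as a subspace of $U_2^k\otimes U_3$. Call $X$ \emph{$p$-separated} if there is a linear map $a\colon U_2^k\to\bbC^p$ such that $a\otimes\id$ is injective on $X^k$. In that case a generic $a$ has this property, and $X$ is also $p'$-separated for all $p'\geq p$.

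It suffices to show that $X=T(E)$ is $p$-separated. Indeed, write $H(x)=\sum_{j=1}^ke_j\otimes H_j(T(x))$ with linear maps $H_j\colon X\to V_3$. Write $a=(a_{tj})$ with $a_{tj}\in U_2^*$. By injectivity, the map $(x_1,\dots,x_k)\mapsto\sum_jH_j(x_j)$ factors through $a\otimes\id\colon X^k\to U_3^p$. This gives maps $B_1,\dots,B_p\colon U_3\to V_3$ with $H_j=\sum_ta_{tj}\otimes B_t$ on $X$ for all $j$. With $A_t(u)=\sum_ja_{tj}(u)e_j$ we obtain $H=\sum_t(A_t\otimes B_t)\circ T$.

Let $Y_g\subseteq X^k$ be the set of elements that have rank $g$ as matrices in $U_2^k\otimes U_3$. For $C\subseteq U_3$ put $X_C=X\cap(U_2\otimes C)$. We use three criteria.
\begin{enumerate}[(a)]
\item \emph{If $\dim Y_g\leq pg$ for all $g\geq1$, then $X$ is $p$-separated.} For $w\in Y_g$, the equation $(a\otimes\id)w=0$ imposes $pg$ independent linear conditions on $a$. The projectivization of $Y_g$ has dimension less than $pg$. Hence a generic $a$ annihilates no element of any $Y_g$ with $g\geq 1$.
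\item \emph{If $k\dim X_C+g(u_3-g)\leq pg$ whenever $\dim C=g\geq1$, then $X$ is $p$-separated.} Every element of $Y_g$ lies in $X_C^k$ for some $C$ in the Grassmannian of $g$-planes. This Grassmannian has dimension $g(u_3-g)$, so (a) applies.
\item \emph{If $X_C\subseteq U_2\otimes C$ and $X/X_C\subseteq U_2\otimes(U_3/C)$ are $p$-separated, then so is $X$.} A generic $a$ works for both spaces. An element of $X^k$ annihilated by it then lies in $X_C^k$, and hence is zero.
\end{enumerate}

(i) Let $w\in Y_g$, and write $w\in F\otimes C$ with $F\subseteq U_2^k$ and $C\subseteq U_3$ of dimension $g$. The tangent space at $w$ to the variety of rank $g$ matrices is $F\otimes U_3+U_2^k\otimes C$. So the dimension of $Y_g$ at $w$ is at most that of
\[
\Theta=X^k\cap(F\otimes U_3+U_2^k\otimes C).
\]
Regard $U_2^j$ as the sum of the first $j$ summands of $U_2^k$. Let $F_j\subseteq U_2$ be the projection of $F\cap U_2^j$ to the $j$-th summand. Then $\sum_j\dim F_j=g$. An element $(x_1,\dots,x_j,0,\dots,0)$ of $\Theta$ lies, modulo $C$, in $(F\cap U_2^j)\otimes(U_3/C)$. Hence
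\[
x_j\in X\cap(F_j\otimes U_3+U_2\otimes C).
\]
By the definition of density, this space has dimension at most $\delta(\dim F_j+g)$. Filtering $\Theta$ by the position of the last nonzero component, we obtain
\[
\dim\Theta\leq\sum_{j=1}^k\delta(\dim F_j+g)=\delta(k+1)g\leq pg.
\]
Now apply (a).

(ii) Let $P=(R,C)$ be given by Lemma~\ref{lem:density}(i) with $\theta=\delta/3$. Then $|P|\leq3m/\delta\leq\delta/3$. We have $p\geq\delta k+\dim C$, and $\dim X_{C'}\leq\delta\dim C'$ for all $C'\subseteq C$. So criterion (b), applied inside $U_2\otimes C$, shows that $X_C$ is $p$-separated.

By (c), it remains to treat $X/X_C$. By the proof of (i), the image of $T/P$ is $p_1$-separated for $p_1=\lceil\delta(k+1)/3\rceil$. Pull back the corresponding $p_1$ functionals from $(U_2/R)^k$ to $U_2^k$. An element of $(X/X_C)^k$ annihilated by them lies in $R^k\otimes(U_3/C)$. Add $k\dim R$ functionals which restrict to a basis of $(R^k)^*$. Now only zero is annihilated, and the number of functionals used is
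\[
p_1+k\dim R\leq\lceil2\delta k/3+k\dim R\rceil\leq\lceil\delta k\rceil\leq p.
\]

(iii) We use induction on $u_3$, assuming only that $\dim X_C\leq\delta\dim C$ for all $C$. Suppose that equality holds for some $C\neq0,U_3$. Then $X_C$ and $X/X_C$ both satisfy the assumption, and we conclude by induction and (c). Otherwise there is $\gamma>0$ with $\dim X_C\leq\delta\dim C-\gamma$ for all $C\neq0,U_3$. The inequality in (b) holds for these $C$ once $k\gamma\geq u_3^2$. It holds for $C=U_3$ because $k\dim X\leq k\delta u_3\leq pu_3$.
\end{proof}

\begin{remark}\label{rem:skew}
The term $k+1$ in (i) cannot be replaced by $k$. The space of skew-symmetric $3\times3$ matrices has density $1$. Any linear combination of its rows involves at most two independent linear forms. So a row of three independent linear forms requires $p=2$.
\end{remark}

\subsection{Decomposing a degeneration}\label{subsec:chain}

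A \emph{chain} for $T_0\colon E\to V_2\otimes V_3$ is a sequence of pairs $P_i=(R_i,C_i)$ with $0=P_0\subseteq P_1\subseteq\dots\subseteq P_s$ and $T_0/P_s=0$. Given a chain, we put
\begin{gather*}
T_i=T_0/P_i,\qquad E_i=\ker T_i,\qquad d_i=\dim E_{i+1}/E_i,\\
k_i=\dim R_{i+1}/R_i,\qquad\ell_i=\dim C_{i+1}/C_i.
\end{gather*}
Note that $\sum_{i<s}d_i\leq m$.

The following lemma is the only place where the degeneration is used. It relies on the usual description of degenerations by limits in Grassmannians, compare \cite[Theorem 2.1]{CGZ}.

\begin{lemma}\label{lem:chain}
Let $T\trianglerighteq S$ and $E=V_1^*$. Suppose that a chain has been chosen for every linear map $E\to V_2\otimes V_3$, and that these chains have bounded length. Then there are a restriction $T_0\colon E\to V_2\otimes V_3$ of $T$ and $\psi\in\GL(E)$ such that, for the chain chosen for $T_0$,
\[
S\psi=\sum_{i=0}^{s-1}(H_i+H_i'),
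\]
where $H_i$ has $k_i$ rows, $H_i'$ has $\ell_i$ columns, and both vanish on $E_i$.
\end{lemma}
\begin{proof}
Write $S$ as the limit of a sequence of restrictions of $T$. Pass to a subsequence along which $s$ and the dimensions of all $E_i,R_i,C_i$ are constant. Since Grassmannians are compact, we may also assume that these subspaces converge to subspaces $\bar E_i,\bar R_i,\bar C_i$. The limits are nested, $\bar E_s=E$, and
\[
S(\bar E_i)\subseteq\bar R_i\otimes V_3+V_2\otimes\bar C_i.
\]
Let $T_0$ be any member of the subsequence. Choose $\psi$ with $\psi(E_i)=\bar E_i$ for all $i$.

Choose decompositions $V_2=\bigoplus_{i=0}^sR_i'$ and $V_3=\bigoplus_{j=0}^sC_j'$ such that $\bar R_t=\bigoplus_{i<t}R_i'$ and $\bar C_t=\bigoplus_{j<t}C_j'$ for $t\leq s$. Let $S_{ij}$ be the component of $S\psi$ in $R_i'\otimes C_j'$. It vanishes on $E_{\min\{i,j\}}$, and in particular $S_{ss}=0$. Take $H_i=\sum_{j\geq i}S_{ij}$ and $H_j'=\sum_{i>j}S_{ij}$.
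\end{proof}

In this situation, $T_0\geq_pS\psi$ implies $T^{\aid p}\geq T_0^{\aid p}\geq S$. If $k_i=0$ or $\ell_i=0$, the corresponding summand is zero and costs nothing.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(i) and (iii)]
Choose the chains as follows. As long as $T_i\neq0$, let $P_{i+1}/P_i$ be a pair attaining the density $\delta_i=\delta(T_i)$. Then
\[
d_i=\delta_i(k_i+\ell_i)\geq1,
\]
so $s\leq m$ and Lemma~\ref{lem:chain} applies.

If $k_i,\ell_i\geq1$, then $\delta_i(k_i+1)\leq d_i$ and $\delta_i(\ell_i+1)\leq d_i$. If $\ell_i=0$, then $\delta_i(k_i+1)\leq2d_i$, and the case $k_i=0$ is symmetric. In each case Proposition~\ref{prop:rows}(i) gives $T_i\geq_{2d_i}H_i+H_i'$. Summing over $i$ gives $T_0\geq_{2m}S\psi$, which proves (i).

For (iii), let $N$ be a large common multiple of the numbers $k_i+\ell_i$. The map $H_i^{\aid N}$ has $Nk_i$ rows, the map $(H_i')^{\aid N}$ has $N\ell_i$ columns, and both vanish on $E_i$. The numbers $\delta_iNk_i$ and $\delta_iN\ell_i$ are integers with sum $Nd_i$. Hence Proposition~\ref{prop:rows}(iii) gives $T_i\geq_{Nd_i}(H_i+H_i')^{\aid N}$. Summing over $i$ gives $T_0\geq_{mN}S^{\aid N}\psi$.
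\end{proof}

\subsection{Reusing the aiding matrix}\label{subsec:reuse}

To prove (ii), we group steps of similar density and pay a small overhead for each group. There may be as many as $m$ groups. We therefore let groups of very different densities share one aiding matrix, by means of the following lemma.

\begin{lemma}\label{lem:reuse}
Suppose that $T\geq_pH$, and that $H$ has at most $h$ rows and at most $h$ columns. Then there is a pair $P$ with $|P|\leq2pmh$ such that $T/P\geq_pH'$ implies $T\geq_pH+H'$.
\end{lemma}
\begin{proof}
Write $H=\sum_t(A_t\otimes B_t)\circ T$. After composing with projections, we may assume that all $A_t$ and $B_t$ have rank at most $h$. Let $R$ and $C$ be the smallest subspaces such that
\[
(\id\otimes B_t)T(E)\subseteq R\otimes V_3,\qquad(A_t\otimes\id)T(E)\subseteq V_2\otimes C\qquad\text{for all }t.
\]
Each of them is spanned by the supports of $pm$ matrices of rank at most $h$. So $P=(R,C)$ has size at most $2pmh$.

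If $T/P\geq_pH'$, then $H'=\sum_t(A_t'\otimes B_t')\circ T$ with $A_t'(R)=0$ and $B_t'(C)=0$. The mixed terms $(A_t'\otimes B_t)\circ T$ and $(A_t\otimes B_t')\circ T$ vanish. Therefore
\[
H+H'=\sum_{t=1}^p\bigl((A_t+A_t')\otimes(B_t+B_t')\bigr)\circ T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
Put
\[
\eta=m^{-1/4},\qquad q=1+\eta,\qquad\delta_i=mq^{-i},\qquad c_i=\min\{\delta_i,\,9m/\delta_i\}.
\]
Choose the chains as follows. Let $P_{i+1}/P_i$ be given by Lemma~\ref{lem:density}(i), applied to $T_i$ with $\theta=\delta_{i+1}$. Then
\begin{equation}\label{eq:levels}
\delta(T_i)\leq\delta_i,\qquad\delta_{i+1}(k_i+\ell_i)\leq d_i.
\end{equation}
We stop at the first $s$ with $\delta_s<1/v_2$, where necessarily $T_s=0$. Apply Lemma~\ref{lem:chain} and write $G_i=H_i+H_i'$.

Let $L$ be the least integer with $q^{L-1}\geq40m^5$, so that $L=O(m^{1/4}\log(2m))$. For $0\leq j<L$ let $I_j=\{0\leq i<s: i\equiv j\bmod L\}$, and put
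\[
p_j=\Bigl\lfloor q^2\sum_{i\in I_j}d_i+2c_j\Bigr\rfloor+4.
\]
Since $q\leq2$ and $c_j\leq m$, we have $p_j\leq10m$. We claim that
\begin{equation}\label{eq:class}
T_0\geq_{p_j}\sum_{i\in I_j}G_i.
\end{equation}
We may assume $I_j\neq\emptyset$, and we add the summands in increasing order of $i$.

For the first summand $G_j$, apply Proposition~\ref{prop:rows} to $T_j$, using part (i) if $\delta_j\leq3\sqrt m$ and part (ii) otherwise. By~\eqref{eq:levels}, the cost is at most
\[
\lceil\delta_jk_j+c_j\rceil+\lceil\delta_j\ell_j+c_j\rceil\leq qd_j+2c_j+2\leq p_j.
\]

Now let $i\in I_j$ with $i\geq L$. Let $H$ be the sum of the preceding summands, and assume $T_0\geq_{p_j}H$. A map on $E$ with $k$ rows has at most $mk$ columns, and vice versa. By~\eqref{eq:levels}, the numbers of rows and of columns of $H$ are thus at most
\[
m\sum_{t\leq i-L}(k_t+\ell_t)\leq m^2/\delta_{i-L+1}.
\]
The pair $P$ given by Lemma~\ref{lem:reuse} therefore satisfies
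\[
\delta_i|P|\leq20m^4q^{1-L}\leq\frac1{2m}\leq\frac\eta2.
\]
The map $T_0/(P+P_i)$ is a quotient of $T_i$ by a pair of size at most $|P|$. By Lemma~\ref{lem:density}(ii), its kernel is $E_i$ and its density is at most $\delta_i/(1-\eta/2)\leq q\delta_i$. Moreover $q\delta_i\leq mq^{1-L}\leq1/2$. By Proposition~\ref{prop:rows}(i), this map produces $G_i$ at cost at most
\[
\lceil q\delta_i(k_i+1)\rceil+\lceil q\delta_i(\ell_i+1)\rceil\leq q^2d_i+3\leq p_j.
\]
Hence $T_0/P\geq_{p_j}G_i$, and Lemma~\ref{lem:reuse} gives $T_0\geq_{p_j}H+G_i$. This proves~\eqref{eq:class}.

Summing over $j$ gives $T_0\geq_pS\psi$ with $p=\sum_{j<L}p_j$. The numbers $c_j$ split into two geometric progressions of ratio $q^{\pm1}$, all of whose terms are at most $3\sqrt m$. So $\sum_jc_j\leq6\sqrt m\,q/\eta\leq12m^{3/4}$. Since $q^2\leq1+3\eta$, we conclude that
\[
p\leq q^2m+24m^{3/4}+4L\leq m+27m^{3/4}+4L=m+O(m^{3/4}).\qedhere
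\]
\end{proof}

\section{Separations}\label{sec:lower}

In this section we prove the lower bounds. Section~\ref{subsec:trunc} derives both parts of Theorem~\ref{thm:lower} from one explicit tensor. Section~\ref{subsec:format} treats arbitrary formats, and Section~\ref{subsec:lambda} treats the tensor $\lambda$.

\subsection{Truncated polynomial multiplication}\label{subsec:trunc}

Let $J$ be the $m\times m$ matrix with ones just above the diagonal and zeros elsewhere. The structure tensor of $\bbC[t]/(t^m)$ is
\[
Z(x)=x_0I_m+x_1J+\dots+x_{m-1}J^{m-1}.
\]
Ranks of slices cannot separate a partial degeneration from a restriction, since~\eqref{eq:rank} holds for both. We count Jordan blocks instead.

\begin{proposition}\label{prop:partial}
Let $r\geq2$ and $T=Z^{\aid r}$. Let $S(x)$ be the block diagonal matrix with blocks $Z(x)$ and $x_0I_{(r-1)m}$. Then $T\bgeq S$. If $T^{\aid pN}\geq S^{\aid N}$ for some $N\geq1$, then $p\geq m(1-1/r)$.
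\end{proposition}
\begin{proof}
For $D=\operatorname{diag}(1,\eps,\dots,\eps^{m-1})$ we have $D^{-1}JD=\eps J$. Conjugating the last $r-1$ blocks of $T(x)$ by $D$ and clearing denominators gives $T\bgeq S$.

Suppose that $T\varphi\geq_{pN}S^{\aid N}$. Since $S$ is injective, $\varphi$ is invertible. So $\xi=x_0\circ\varphi^{-1}$ is a nonzero linear form, say $\xi=\sum_i\xi_ix_i$. Put $v=(r-1)mN$ and keep only the scalar blocks of $S^{\aid N}$. We obtain matrices $A,B$ with
\[
A\,(Z(x)\otimes I_{rpN})\,B=\xi(x)I_v\qquad\text{for all }x.
\]
With $K=J\otimes I_{rpN}$, this says that $AK^iB=\xi_iI_v$ for all $i\geq0$, where $\xi_i=0$ for $i\geq m$.

Let $h$ be the largest index with $\xi_h\neq0$, and consider the $K$-invariant space $M=\sum_{i\geq0}\im(K^iB)$. The map $AK^h$ sends $M$ onto $\bbC^v$ and vanishes on $KM$. Hence
\[
(r-1)mN=v\leq\dim M/KM=\dim\ker(K|_M)\leq\dim\ker K=rpN.\qedhere
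\]
\end{proof}

For $r=2$ this gives a partial degeneration in format $m\times2m\times2m$ which requires $p\geq m/2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), take $r=m+1$ in Proposition~\ref{prop:partial}. Then $m(1-1/r)>m-1$.

For (ii), take $T'=\langle m\rangle$ and $S'=Z$. Put $\eps\neq 0$ in the lower left corner of $J$. The resulting matrix $J_\eps$ has distinct eigenvalues, so $x\mapsto\sum_ix_iJ_\eps^i$ is isomorphic to $\langle m\rangle$. This is the classical degeneration $\langle m\rangle\trianglerighteq Z$.

We now argue as in \cite[Sections 3.5 and 4.3]{CGLS}. Suppose that $\langle m\rangle^{\aid pN}\bgeq Z^{\aid N}$. The map $\varphi$ in~\eqref{eq:rank} is invertible, and the image of $\langle m\rangle$ is spanned by matrices of rank one. So $\bbC^m$ has a basis of vectors $x$ with $N\rk Z(x)\leq pN$. One of these vectors has $x_0\neq0$, and then $\rk Z(x)=m$. Hence $p\geq m$.
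\end{proof}

\subsection{Arbitrary formats}\label{subsec:format}

When $u_1$ is much larger than $u_2$ and $u_3$, we obtain the lower bound by counting parameters. A partial degeneration involves a limit of linear maps that may diverge, so we count the limits of their graphs.

\begin{proof}[Proof of Theorem~\ref{thm:format}]
By \cite[Lemma 4.2]{CGLS}, an aiding matrix of rank $u_3^2$ suffices, and by symmetry so does one of rank $u_2^2$. Together with Theorem~\ref{thm:upper}(i), this gives the upper bound.

For the lower bound, put $n=\min\{u_2,u_3\}$ and $h=\lfloor\mu/12\rfloor$. We may assume $h\geq1$, and it suffices to find an example in format $2h\times n\times n$. Let $W_1$ be an $h$-dimensional space of $n\times n$ matrices supported on the first $\lfloor n/2\rfloor$ columns. Let $W_2$ be the space of all matrices supported on the remaining columns. Then
\[
w:=\dim W_2\geq n^2/2\geq6h.
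\]
Put $W=W_1\oplus W_2$ and $E=W_1\oplus\bbC^h$. For linear maps $F\colon W_1\to W_2$ and $G\colon\bbC^h\to W_2$, define $T,S\colon E\to W$ by
\[
T(x,y)=x+Fx+Gy,\qquad S(x,y)=x+Gy.
\]
Multiplying the variable $x$ and the columns of $W_2$ by $\eps$ turns $T$ into $\eps S+O(\eps^2)$. So $T\trianglerighteq S$.

Suppose that $T^{\aid p}\bgeq S$ for all $(F,G)$ with $G$ injective. We show that $p\geq h/8$. Consider the maps $\Phi\colon W\to W_2$ obtained by applying some $\sum_{t=1}^pA_t\otimes B_t$, with $n\times n$ matrices $A_t,B_t$, and then setting the first $\lfloor n/2\rfloor$ columns to zero. Their graphs are subspaces of codimension $w$ in $W\oplus W_2$. Let $\mathcal Z$ be the Zariski closure of the set of these graphs in the Grassmannian. It is compact and has dimension at most $2pn^2$.

Let $G$ be injective. Then $S$ is injective, so the map $\varphi$ from Section~\ref{sec:prelim} is invertible. The $W_2$-component of $S\varphi^{-1}$ is $G\pi$ for a surjection $\pi\colon E\to\bbC^h$, and it is a limit of maps $\Phi\circ T$. Passing to a convergent subsequence of graphs, we find $\Gamma\in\mathcal Z$ such that
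\begin{equation}\label{eq:graph}
(T(z),G\pi(z))\in\Gamma\qquad\text{for all }z\in E.
\end{equation}
Thus the variety of quadruples $(\Gamma,\pi,F,G)$ with $\Gamma\in\mathcal Z$ and $\pi$ surjective that satisfy~\eqref{eq:graph} dominates the space of pairs $(F,G)$. The latter has dimension $2hw$.

Now fix $(\Gamma,\pi)$, and write $\Gamma$ as the kernel of a surjection $(\alpha,\beta)\colon W\oplus W_2\to\bbC^w$. Condition~\eqref{eq:graph} is affine linear in $(F,G)$, with homogeneous part
\[
\alpha(Fx+Gy)+\beta G\pi(x,y)=0\qquad\text{for all }(x,y)\in E.
\]
We bound the dimension of its solution space. Let $\rho=\dim\alpha(W_2)$. Since $\bbC^w=\alpha(W_1)+\alpha(W_2)+\beta(W_2)$, the induced map $\bar\beta\colon W_2\to\bbC^w/\alpha(W_2)$ has rank at least $w-\rho-h$. As $\pi$ is surjective, the homogeneous equations force $\bar\beta G=0$. This leaves at most $h(\rho+h)$ dimensions for $G$. Once $G$ is chosen, $\alpha F$ is determined, which leaves at most $h(w-\rho)$ dimensions for $F$. So the fiber over $(\Gamma,\pi)$ has dimension at most $h(w+h)$.

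Since $\pi$ depends on $2h^2$ parameters, we obtain $2hw\leq2pn^2+2h^2+h(w+h)$. Hence
\[
2pn^2\geq h(w-3h)\geq hw/2\geq hn^2/4,
\]
that is, $p\geq h/8$.
\end{proof}

\subsection{The resonating valence bond tensor}\label{subsec:lambda}

Inequality~\eqref{eq:rank} also settles the first open problem of~\cite{CGLS}.

\begin{proposition}\label{prop:lambda}
The tensor $\lambda$ is not a partial degeneration of $\langle2,2,2\rangle$.
\end{proposition}
\begin{proof}
The flattening of $\langle2,2,2\rangle$ sends a $2\times2$ matrix $X$ to $X\otimes I_2$. By~\eqref{eq:rank}, a partial degeneration would give a linear map $\varphi\colon\bbC^3\to\bbC^{2\times2}$ with $\rk\lambda(x)\leq2\rk\varphi(x)$ for all $x$. Up to the normalization of the wedge product, which does not affect the argument,
\[
\lambda(x)=\begin{pmatrix}0&x_3&-x_2\\-x_3&0&x_1\\x_2&-x_1&x_3\end{pmatrix},\qquad\det\lambda(x)=x_3^3.
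\]
Hence $\varphi$ is injective, and $\det\varphi(x)=0$ implies $x_3=0$. The quadratic form $\det\varphi$ is therefore a multiple of $x_3^2$. However, the determinant is a nondegenerate quadratic form on the four-dimensional space $\bbC^{2\times2}$. Its restriction to the hyperplane $\im\varphi$ thus has rank at least two, a contradiction.
\end{proof}

\end{document}
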